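\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\tikzset{box/.style={draw,fill=white,inner sep=3pt,minimum height=5mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Chan}{\mathbf{Chan}}
\newcommand{\CP}{\mathrm{CP}^\infty}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Bd}{\mathcal{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Axioms for quantum channels in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the symmetric monoidal category of quantum channels between complex Hilbert spaces of arbitrary dimension by five independent axioms. They presuppose no dagger, no addition, no probabilities, and no given category of pure maps. We then extend the characterization in two directions: to normal completely positive maps that need not be unital, and to channels between arbitrary von Neumann algebras.
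\end{abstract}

\section{Introduction}

Coecke and Heunen~\cite{ch} obtained the quantum operations between Hilbert spaces of any dimension by applying a construction $\CP$ to the category $\cat{Hilb}$ of bounded linear maps. They also proved that a category is of the form $\CP(\cat{C})$ precisely when it carries an environment structure over $\cat{C}$. That axiomatization is relative. To recognize quantum theory with it, one has to supply:
\begin{itemize}
\item a second category $\cat{C}$, with a dagger, that dictates when two Kraus morphisms describe the same operation;
\item a proof that this second category is $\cat{Hilb}$.
\end{itemize}
Neither is visible in the category of channels, which has no dagger and has forgotten both phases and sums. This paper does without them. We prove:
\begin{itemize}
\item that a symmetric monoidal category with terminal unit is equivalent to that of complex Hilbert spaces and channels if and only if it has the five properties of Definition~\ref{def:axioms} (Theorem~\ref{thm:main}), none of which can be omitted (Proposition~\ref{prop:independent});
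\item that further axioms about postselection characterize $\CP(\cat{Hilb})$ itself (Theorem~\ref{thm:operations});
\item that further axioms about quotients characterize the category of all von Neumann algebras and channels (Theorem~\ref{thm:vn}).
\end{itemize}
The central tool is a controlled swap. It yields the covering law of quantum logic, and later every isometry. As a result we need not postulate that measurement preserves purity, nor that symmetries act transitively.

Section~\ref{sec:axioms} sets out the axioms, and Sections~\ref{sec:orthogonality} and~\ref{sec:hilbert} show that they suffice. The last two sections give the extensions.

\paragraph{Earlier work}
Heunen and Kornell~\cite{hk} axiomatized $\cat{Hilb}$ as a dagger monoidal category; see also~\cite{lt,pv2}. This supplies the second item above, but not the first. We take from them the use of a separating unit and of directed colimits to reach Sol\`er's theorem. Linear contractions were axiomatized in~\cite{hks}, which names completely positive maps as a further goal. Tull~\cite{tull} reconstructed finite-dimensional mixed-state theories over suitable rings from axioms on dagger compact categories, and asked for a reconstruction that avoids daggers and compactness and holds in infinite dimension, including for von Neumann algebras~\cite{tullthesis}. The closest result in that direction is by Westerbaan and van de Wetering~\cite{ww}. They allow infinite dimension and do not presuppose the real numbers, but obtain an embedding into a category of Jordan or Boolean algebras rather than an equivalence, and their axioms also have classical models.

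\paragraph{Related work}
Our axioms are modelled on those of Chiribella, D'Ariano and Perinotti~\cite{cdp}. That reconstruction, like~\cite{ssc} and the recent sharpening by Nakahira~\cite{nakahira}, takes place within finite-dimensional probabilistic theories. Universal dilations are due to Houghton-Larsen~\cite{hl}. The definition of purity by dilations, and our notion of orthogonality in the case of states, go back to~\cite{chiribella}; see also~\cite{tull}. Channels have been \emph{constructed} from isometries by Huot and Staton~\cite{hs}, and for all von Neumann algebras from bimodules by Allen and Verdon~\cite{av}, who thereby generalize $\CP$. Both constructions take the linear theory as input.

\paragraph{Future work}
We do not know whether arbitrary states can replace pure ones in axiom (b). The two extensions impose the five axioms on a subcategory, and we make no claim that their additional axioms are independent.

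\section{Channel categories}\label{sec:axioms}

All categories are locally small and symmetric monoidal, and equivalences are symmetric monoidal. We omit associators and unitors. Directed sets are small and nonempty. Until Section~\ref{sec:operations} the unit $I$ is terminal, and $\top$ denotes the unique morphism into it. A \emph{state} of $A$ is a morphism $I\to A$.

\begin{definition}
A \emph{dilation} of $f\colon A\to B$ is a morphism $v\colon A\to X\ot B$ with $(\top\ot1)v=f$. It is \emph{universal} when for each dilation $g\colon A\to Y\ot B$ of $f$ there is exactly one $h\colon X\to Y$ with
\[
\begin{tikzpicture}[baseline=.25cm]
\draw (0,-.6)--(0,0); \draw (-.4,0)--(-.4,1.3); \draw (.4,0)--(.4,1.3);
\node[box,minimum width=13mm] at (0,0) {$g$};
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[baseline=.25cm]
\draw (0,-.6)--(0,0); \draw (-.4,0)--(-.4,1.3); \draw (.4,0)--(.4,1.3);
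\node[box,minimum width=13mm] at (0,0) {$v$};
\node[box] at (-.4,.75) {$h$};
\end{tikzpicture}
\]
The morphism $f$ is \emph{pure} when it is its own universal dilation, that is, when each of its dilations equals $\rho\ot f$ for a unique state $\rho$.
\end{definition}

\begin{definition}
Morphisms $k\colon K\to A$ and $l\colon L\to A$ are \emph{orthogonal}, written $k\perp l$, when they form a weak coproduct: for all $f\colon K\to B$ and $g\colon L\to B$ there is some $h\colon A\to B$ with $hk=f$ and $hl=g$. A \emph{complement} of $k$ is a pure morphism orthogonal to $k$ through which every pure morphism orthogonal to $k$ factors.
\end{definition}

\begin{definition}\label{def:axioms}
A \emph{channel category} is a symmetric monoidal category with terminal unit in which:
\begin{enumerate}
\item[(a)] some object has two distinct states;
\item[(b)] morphisms $f,g\colon A\ot B\to C$ are equal whenever $f(x\ot y)=g(x\ot y)$ for all pure states $x$ of $A$ and $y$ of $B$;
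\item[(c)] every morphism has a universal dilation;
\item[(d)] identities are pure, composites of pure morphisms are pure, and the resulting subcategory has directed colimits;
\item[(e)] every noninvertible pure morphism has a complement.
\end{enumerate}
\end{definition}

These are properties rather than structure, and they are invariant under equivalence. Taking $B=I$ in (b) shows that any morphism is determined by its values on pure states.

We describe the intended model over both $\KK=\CC$ and $\KK=\RR$, because the real case has to be ruled out later.

\begin{definition}
The objects of $\Chan_\KK$ are the nonzero Hilbert spaces over $\KK$. A morphism $H\to K$, or \emph{channel}, is a map $\Bd(K)\to\Bd(H)$ of the form $b\mapsto V^\dag(1\ot b)V$ for some isometry $V\colon H\to X\ot K$, called a \emph{Kraus isometry}.
\end{definition}

Complex channels are exactly the normal unital completely positive maps \cite[Corollary~12]{ch}. We recall the uniqueness part of Stinespring's theorem, whose proof works over either field. The vectors $(1\ot b)V\xi$ span a subspace with closure $X_0\ot K$ for some $X_0\subseteq X$. So we may arrange that $X_0=X$, and then call $V$ \emph{minimal}. If $V$ is minimal and $W$ gives the same channel, then $(1\ot b)V\xi\mapsto(1\ot b)W\xi$ extends to an isometry commuting with every $1\ot b$. Hence
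\begin{equation}\label{eq:minimal}
W=(U\ot1)V\quad\text{for an isometry }U.
\end{equation}
In particular, tensoring Kraus isometries gives a well-defined symmetric monoidal structure on $\Chan_\KK$.

\begin{proposition}\label{prop:model}
$\Chan_\CC$ is a channel category, and $\Chan_\RR$ satisfies every axiom except (b). In both, the pure morphisms are the isometries $H\to K$ modulo phase.
\end{proposition}
\begin{proof}
Axiom (a) is clear. Let $V$ be a minimal Kraus isometry of $f$. Any Kraus isometry of a dilation $g$ of $f$ is one of $f$. By~\eqref{eq:minimal} there is thus a channel $h$ with $g(c\ot b)=V^\dag(h(c)\ot b)V$, and minimality makes $h$ unique. This proves (c). It also shows that $f$ is pure exactly when $X$ is one-dimensional.

For (d), restrict a directed diagram of pure channels to the indices above a fixed $i_0$. Choose unit vectors $\xi_i\in H_i$ spanning the images of one ray of $H_{i_0}$. Each arrow is represented by exactly one isometry that preserves the chosen vectors, and these isometries compose. Cocones and mediating maps can be normalized in the same way, so the completed union of the $H_i$ is a colimit.

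For (e) it suffices to show that isometries $V,W$ are orthogonal as channels exactly when $W^\dag V=0$. If $W^\dag V=0$, then for any unit vector $\xi$ the channel
\begin{equation}\label{eq:cases}
h(b)=Vf(b)V^\dag+Wg(b)W^\dag+\langle\xi,b\xi\rangle(1-VV^\dag-WW^\dag)
\end{equation}
extends $f$ and $g$. Conversely, extending two constant channels with orthogonal pure outputs gives an operator $0\le c\le1$ with $V^\dag cV=1$ and $W^\dag cW=0$. Then $cV=V$ and $cW=0$, so $W^\dag V=0$.

Over $\CC$, axiom (b) follows by polarization. Over $\RR$, let $S,T$ be the two real Pauli matrices and $J=ST$. The channels $b\mapsto\frac12(b+J^\dag bJ)$ and $b\mapsto\frac12(SbS+TbT)$ agree on symmetric matrices, and send $J$ to $J$ and $-J$ respectively. Since $\langle\xi,J\xi\rangle=0$ for all $\xi\in\RR^2$, no pure state separates them.
\end{proof}

\section{Orthogonality}\label{sec:orthogonality}

Fix a channel category $\cat{C}$. This section shows that the pure subobjects of each object form a lattice of the kind studied in quantum logic.

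\begin{lemma}\label{lem:pure}
\begin{enumerate}
\item Every object has a pure state, and every pure morphism has a left inverse.
\item Isomorphisms are pure, and so are tensor products of pure morphisms. If $m$ and $mf$ are pure, then so is $f$.
\item A universal dilation $v$ is pure. If $(h\ot1)v$ is pure, then so is $h$.
\item Let $k\colon K\to A$ and $l\colon L\to A$ be pure and orthogonal, and let $f\colon K\to B$ and $g\colon L\to B$ be pure. Then $vk=e\ot f$ and $vl=e'\ot g$ for some pure $v\colon A\to X\ot B$ and pure states $e,e'$ of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take states $\rho\ne\rho'$ as in (a). Since $1_A$ is pure, $\rho\ot1_A\ne\rho'\ot1_A$, so $A$ has a pure state by (b). If $k\colon K\to A$ is pure with complement $l$, extending $1_K$ and $x\top$ along $k$ and $l$, for a state $x$ of $K$, gives a left inverse.

(2) If $g$ dilates an isomorphism $f$, then $gf^{-1}$ dilates an identity, so $g=\rho\ot f$. Here and below, $\rho$ is unique because every object has a state.

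Let $f\colon A\to B$ be pure and let $g$ dilate $f\ot1_C$. Fix a state $z$ of $C$. Then $(1\ot1\ot\top)g(1\ot z)$ dilates $f$, so it equals $\rho\ot f$. For each state $x$ of $A$, the morphism $g(x\ot1)$ dilates $1_C$, so it equals $\gamma_x\ot1_C$. Inserting $z$ shows that $\gamma_x=\rho\ot fx$. Hence $g=\rho\ot f\ot1$ by (b). Thus $f\ot1$ is pure, and general tensor products follow by symmetry and composition.

If $m$ and $mf$ are pure and $g$ dilates $f$, then $(1\ot m)g=\rho\ot mf$. A left inverse of $m$ gives $g=\rho\ot f$.

(3) Let $v\colon A\to X\ot B$ be a universal dilation of $f$. A dilation of $v$ also dilates $f$, so it is $(t\ot1)v$ for some $t\colon X\to Y\ot X$. Uniqueness gives $(\top\ot1)t=1_X$, whence $t=\rho\ot1_X$. So $v$ is pure. If $(h\ot1)v$ is pure and $t$ dilates $h$, then $(t\ot1)v=(\rho\ot h\ot1)v$ for some $\rho$, and uniqueness gives $t=\rho\ot h$.

(4) Let $v$ be a universal dilation of a common extension of $f$ and $g$. Then $vk$ and $vl$ are pure dilations of the pure morphisms $f$ and $g$, so (3) applies.
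\end{proof}

Let $\Lat(A)$ be the poset of subobjects of $A$ represented by pure morphisms, with a new least element $0$ that we declare orthogonal to everything. It is a set, because a split subobject is determined by an idempotent on $A$. We use one letter for a pure morphism and its subobject. Write $a^\perp$ for the complement of $a$, with $0^\perp=1$ and $1^\perp=0$. Composites and tensor products involving $0$ are $0$.

\begin{lemma}\label{lem:image}
Every $f\colon A\to B$ factors through a least pure subobject of $B$.
\end{lemma}
\begin{proof}
Let $v\colon A\to X\ot B$ be a universal dilation of $f$. Let $v'\colon A\to X\ot S$ be a universal dilation of $(1\ot\top)v\colon A\to X$, with the discarded factor $S$ written on the right. By Lemma~\ref{lem:pure}(3), $v=(1\ot s)v'$ for a pure $s\colon S\to B$. So $f$ factors through $s$.

Suppose that $f=nf'$ with $n$ pure, and let $w$ be a pure dilation of $f'$. Then $(1\ot n)w=(h\ot1)v$ with $h$ pure. For a left inverse $r$ of $h$ we get $v=(r\ot n)w$. Hence $(r\ot1)w$ dilates $(1\ot\top)v$, and so equals $(1\ot t)v'$ for some $t$. Now $(1\ot nt)v'=v$, so $s=nt$.
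\end{proof}

\begin{lemma}\label{lem:order}
Let $a,b\in\Lat(A)$.
\begin{enumerate}
\item The atoms of $\Lat(A)$ are the pure states, and $a\le b$ if every atom below $a$ is below $b$.
\item A pure $m\colon M\to A$ induces an order isomorphism $\Lat(M)\to[0,m]$ that preserves and reflects orthogonality.
\item We have $a\perp b$ if and only if $b\le a^\perp$, and $a\perp a$ only if $a=0$. If $a<b$, then some nonzero $c\le b$ is orthogonal to $a$. Complementation is an order-reversing involution, and orthogonal elements have a join.
\item We have $a\ot1_B\perp a^\perp\ot1_B$ for every object $B$.
\item Some object $Q$ has orthogonal pure states $q_0,q_1$. Any two objects admit orthogonal pure morphisms into a common object.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every nonzero element lies above a pure state, and distinct states are incomparable. For the second claim we may assume $a,b\ne0$. If $r$ is a left inverse of $b$, then $bra$ and $a$ agree on pure states, so $a=bra$.

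(2) Use Lemma~\ref{lem:pure}(2) for the order, and compose extensions with $m$ or its left inverse for orthogonality.

(3) Left inverses show that orthogonality passes to smaller subobjects. If $a\ne0$, then $a\not\perp a$, because $\rho\top\ne\rho'\top$ for the states in (a). This gives the first sentence. The second is (e), applied in the domain of $b$. Clearly complementation reverses order and $a\le a^{\perp\perp}$. If this inequality were strict, some nonzero $c$ would lie below both $a^{\perp\perp}$ and $a^\perp$, so that $c\perp c$. If $a\perp b$, then by (2) the interval $[0,a^\perp]$ has a greatest element orthogonal to $b$. That element is $a^\perp\wedge b^\perp$, so its complement is $a\vee b$.

(4) By (1) and (3) it suffices to show that pure states $z\le a\ot1$ and $z'\le a^\perp\ot1$ are orthogonal. Given states $\rho,\rho'$, choose $h$ with $ha=\rho\top$ and $ha^\perp=\rho'\top$. Then $h\ot\top$ sends $z$ to $\rho$ and $z'$ to $\rho'$.

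(5) Let $Q$ be as in (a). A pure state $q_0$ of $Q$ is not invertible, so there is a pure state $q_1\le q_0^\perp$. Given $K$ and $L$ with pure states $x$ and $y$, the morphisms $q_0\ot1_K\ot y$ and $q_1\ot x\ot1_L$ are orthogonal by (4).
\end{proof}

\begin{proposition}\label{prop:oml}
$\Lat(A)$ is a complete orthomodular lattice. Each element is a join of atoms, and the join of two distinct atoms lies above a third.
\end{proposition}
\begin{proof}
Let $k\colon K\to A$ and $l\colon L\to A$ be pure. Choose orthogonal pure morphisms $i\colon K\to B$ and $j\colon L\to B$. Shrinking $B$, we may assume $i\vee j=1$. Take a pure $v\colon B\to X\ot A$ with $vi=e\ot k$ and $vj=e'\ot l$, and let $s$ be the least pure subobject through which $(\top\ot1)v$ factors. Then $k,l\le s$. The orthogonal elements $vi$ and $vj$ have a join, which is $v$ by Lemma~\ref{lem:order}(2). So $k,l\le n$ implies $v\le1\ot n$, and hence $s\le n$. Thus $s=k\vee l$.

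The join of a directed family of pure subobjects is the mediating morphism out of its colimit in (d). So $\Lat(A)$ is complete. It is orthomodular, and each element is a join of atoms, by Lemma~\ref{lem:order}.

If the last claim failed, some object $M$ would have exactly two pure states $x,y$. Then $y\le x^\perp$, so there is $c\colon M\to M\ot M$ with $cx=x\ot x$ and $cy=y\ot y$. By (b) it dilates $1_M$. Hence $c=\rho\ot1$ and $x=\rho=y$, a contradiction.
\end{proof}

By Lemma~\ref{lem:order}(2), composition with a pure morphism preserves all joins.

In an orthomodular lattice the \emph{Sasaki projection} onto $a$ is $\pi_a(z)=a\wedge(a^\perp\vee z)$. It fixes every $z\le a$, vanishes exactly when $z\perp a$, and satisfies $a^\perp\vee\pi_a(z)=a^\perp\vee z$. If $a$ and $b$ commute, meaning that $a=(a\wedge b)\vee(a\wedge b^\perp)$, then $\pi_a\pi_b=\pi_{a\wedge b}$~\cite{foulis}. On rays of a Hilbert space, $\pi_a$ acts as the orthogonal projection onto $a$. For a join-preserving map $m$ between orthomodular lattices,
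\begin{equation}\label{eq:sasaki}
m(a)\le b\ \text{ and }\ m(a^\perp)\le b^\perp\quad\Longrightarrow\quad m\pi_a=\pi_bm.
\end{equation}
Indeed, $b^\perp\vee m(z)=b^\perp\vee m(a^\perp\vee z)=b^\perp\vee m\pi_a(z)$, and $m\pi_a(z)\le b$.

\begin{lemma}\label{lem:tensor}
The map $\ot\colon\Lat(A)\times\Lat(B)\to\Lat(A\ot B)$ preserves joins in each variable, and $(a\ot1)^\perp=a^\perp\ot1$. The elements $a\ot1$ and $1\ot b$ commute and have meet $a\ot b$. Moreover, $\pi_{a\ot b}(c\ot d)=\pi_a(c)\ot\pi_b(d)$.
\end{lemma}
\begin{proof}
Let $a=\bigvee a_i$ and $m=\bigvee(a_i\ot b)$, with $a,b\ne0$. For each pure state $y\le b$ the pure morphism $1\ot y$ preserves joins, so $a\ot y\le m$. For a left inverse $r$ of $m$, axiom (b) now gives $mr(a\ot b)=a\ot b$. Hence $a\ot b=m$. The other variable is symmetric.

The orthogonal elements $a\ot1$ and $a^\perp\ot1$ thus have join $1$, so they are complements. Also $a\ot1$ is the join of $a\ot b\le1\ot b$ and $a\ot b^\perp\le(1\ot b)^\perp$, which gives the second sentence. Finally, \eqref{eq:sasaki} for the map $-\ot d$ gives $\pi_{a\ot1}(c\ot d)=\pi_a(c)\ot d$. Combine this with its mirror image, using $\pi_{a\ot b}=\pi_{a\ot1}\pi_{1\ot b}$.
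\end{proof}

Let $\sigma$ be the symmetry of $A\ot A$, and let $k\in\Lat(A)$ differ from $0$ and $1$. Lemmas~\ref{lem:pure}(4) and~\ref{lem:order}(4) give a \emph{controlled swap}: a pure morphism $v\colon A\ot(A\ot A)\to(X\ot A)\ot(A\ot A)$ with
\begin{equation}\label{eq:cswap}
v(k\ot1)=e\ot k\ot1,\qquad v(k^\perp\ot1)=e'\ot k^\perp\ot\sigma
\end{equation}
for pure states $e,e'$. In quantum computing, this gate underlies the swap test~\cite{bcww}, which two copies of a state pass with certainty only if the state is pure. The next proof uses it to the same effect, without probabilities.

\begin{proposition}\label{prop:covering}
If $x\in\Lat(A)$ is an atom, then $\pi_k(x)$ is an atom or $0$ for every $k$. Hence $\Lat(A)$ satisfies the covering law: $a\vee x$ covers $a$ whenever $x\not\le a$.
\end{proposition}
\begin{proof}
We may assume that $s=\pi_k(x)$ and $s'=\pi_{k^\perp}(x)$ are both nonzero, for otherwise $s$ is $0$ or $x$. Take $v$ as in~\eqref{eq:cswap}. If $n\in\Lat(A\ot A)$ satisfies $\sigma n=n$, then
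\begin{equation}\label{eq:invariant}
v(1\ot n)=v(k\ot n)\vee v(k^\perp\ot n)\le1\ot n.
\end{equation}
With $n=x\ot x$ this shows that
\[
v(x\ot x\ot x)=u\ot x\ot x
\]
for a pure state $u$ of $X\ot A$. Next, \eqref{eq:invariant} holds for $n=k\ot k$ and for its complement, so $v\pi_{1\ot k\ot k}=\pi_{1\ot k\ot k}v$ by~\eqref{eq:sasaki}. Lemma~\ref{lem:tensor} therefore gives an equality of subobjects
\[
v(x\ot s\ot s)=u\ot s\ot s.
\]

Let $y,y'\le s$ be atoms and put $z=y\ot y'$. By the last equation, $v(x\ot z)=u\ot z'$ for a pure state $z'$ of $A\ot A$. Apply~\eqref{eq:sasaki} to this, first with $a=k\ot1$ and $b=1_X\ot k\ot1$, and then with their complements. By~\eqref{eq:cswap} and Lemma~\ref{lem:tensor}, the results are
\[
e\ot s\ot z=\pi_{1\ot k}(u)\ot z',\qquad e'\ot s'\ot\sigma z=\pi_{1\ot k^\perp}(u)\ot z'.
\]
Choosing atoms below $s$ and $s'$ and discarding $X\ot A$, we find $z=z'=\sigma z$. So $y\ot y'=y'\ot y$, and hence $y=y'$. Thus $s$ lies above only one atom, and is an atom.

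For the covering law, orthomodularity makes the interval $[a,a\vee x]$ isomorphic to $[0,\pi_{a^\perp}(x)]$.
\end{proof}

\section{Hilbert spaces}\label{sec:hilbert}

To pass from lattices to vectors we need three classical theorems. An \emph{orthomodular space} is a right vector space $H$ over a division ring with involution, with an anisotropic Hermitian form such that $M+M^\perp=H$ whenever $M=M^{\perp\perp}$. Such subspaces $M$ are orthomodular spaces themselves, and they form an ortholattice $\Lat(H)$.

\begin{theorem}[Piron]\label{thm:piron}
A lattice that has the properties in Proposition~\ref{prop:oml}, satisfies the covering law, and has four pairwise orthogonal atoms, is isomorphic as an ortholattice to $\Lat(H)$ for an orthomodular space $H$.
\end{theorem}
\begin{proof}
See~\cite[Section~34]{maeda} or~\cite[Section~7]{svs}.
\end{proof}

\begin{theorem}[Sol\`er]\label{thm:soler}
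If an orthomodular space has an infinite orthogonal sequence of nonzero vectors $\xi_n$ with $\langle\xi_n,\xi_n\rangle$ constant, then up to the sign of its form it is a real, complex or quaternionic Hilbert space.
\end{theorem}
\begin{proof}
See~\cite{soler}, or Theorem~1.3 of~\cite{holland} and the discussion following it.
\end{proof}

\begin{theorem}[Wigner]\label{thm:wigner}
An ortholattice isomorphism $\Lat(H)\to\Lat(H')$, for orthomodular spaces of dimension at least three, is induced by a bijection $U$ that is semilinear over an isomorphism of their division rings. For real or complex Hilbert spaces, $U$ can be chosen unitary or antiunitary. For an automorphism fixing every ray of some two-dimensional subspace, $U$ can be chosen linear and form-preserving.
\end{theorem}
\begin{proof}
See~\cite[Theorem~4.7]{pv} and~\cite[Theorem~7.8]{svs}, and~\cite{mayet} for the last claim.
\end{proof}

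We also use the elementary fact that two injective semilinear maps that agree on rays, on a space of dimension at least two, are proportional. Verifying Sol\`er's hypothesis with automorphisms is an idea of Mayet~\cite{mayet}. In our case the symmetry of $\cat{C}$ provides them.

\begin{lemma}\label{lem:field}
Let $R=Q\ot Q$. There is $\KK\in\{\RR,\CC\}$ such that every $\Lat(A\ot R)$ is isomorphic to the ortholattice of a Hilbert space over $\KK$.
\end{lemma}
\begin{proof}
Let $B$ be any object, with a pure state $x$. Let $B_\infty$ be the colimit in (d) of the objects $B_n=B\ot Q^{\ot n}$ along the morphisms $1\ot q_0$. The atoms $z_n=x\ot q_0^{\ot(n-1)}\ot q_1$ have pairwise orthogonal images in $\Lat(B_\infty)$. So $\Lat(B_\infty)\cong\Lat(H)$ by Theorem~\ref{thm:piron}, and each $B_n$ corresponds to a closed subspace of $H$. For $n\ge3$, exchanging the second and last copies of $Q$ in $B_n$ maps $z_2$ to $z_n$, and fixes every atom below $x\ot1_Q\ot q_0^{\ot(n-1)}$. By Theorem~\ref{thm:wigner}, the rays $z_2,z_3,\ldots$ are spanned by vectors of equal length. By Theorem~\ref{thm:soler}, $\Lat(B_\infty)$, and hence $\Lat(B)$, is the lattice of a real, complex or quaternionic Hilbert space. For $B=A\ot R$ the division ring does not depend on $A$, because the lattice has an interval isomorphic to $\Lat(R)$, of dimension at least four.

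Suppose that it is the quaternions. In the Hilbert space of $R\ot R$, let $P_y$ project onto $1\ot y$, for an atom $y$. By Lemma~\ref{lem:tensor},
\begin{equation}\label{eq:transport}
P_y\text{ maps the ray }x\ot y'\text{ onto the ray }x\ot y\text{ whenever }y\not\perp y'.
\end{equation}
Fix an atom $x$ and orthonormal vectors $\xi,\eta$ in $x\ot1$. Define $y_1,y_2,y_3$ by letting $x\ot y_1$, $x\ot y_2$ and $x\ot y_3$ be spanned by $\xi$, $\xi+\eta$ and $\xi+\eta i$. By~\eqref{eq:transport}, the linear map $P_{y_1}P_{y_3}P_{y_2}$ fixes every ray of $1\ot y_1$. So it acts there as a central, hence real, scalar. But~\eqref{eq:transport} also shows that it acts on $\xi$ by successive projections onto the three rays:
\[
\xi\ \mapsto\ (\xi+\eta)\tfrac12\ \mapsto\ (\xi+\eta i)\tfrac{1-i}4\ \mapsto\ \xi\,\tfrac{1-i}4.
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:linear}
There are Hilbert spaces $H_A$ over $\KK$ and isomorphisms $\Lat(A)\cong\Lat(H_A)$ under which every pure $f\colon A\to B$ is induced by a linear isometry $U_f\colon H_A\to H_B$. This isometry is unique up to phase.
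\end{lemma}
\begin{proof}
Represent $\Lat(R)$ on a Hilbert space $E$, and each $\Lat(A\ot R)$ on a Hilbert space $E_A$. For one pure state $x_0$ of $A$, arrange that $x_0\ot1_R$ is induced by a linear isometry $E\to E_A$, replacing $E_A$ by its conjugate if necessary. Then $x\ot1_R$ is induced by an injective linear map for every pure state $x$. Indeed, if $x\not\perp x_0$, compose with the projection onto $x\ot1$, as in~\eqref{eq:transport}. If $x\perp x_0$, pass through a third atom below $x\vee x_0$, which is orthogonal to neither.

By Theorem~\ref{thm:wigner}, $f\ot1_R$ is induced by a linear or antilinear isometry $E_A\to E_B$. Since $(f\ot1)(x\ot1)=fx\ot1$, it is linear. Now fix a pure state $r$ of $R$, let $H_A\subseteq E_A$ be the subspace $1_A\ot r$, and restrict. An isometry is determined up to phase by its action on rays.
\end{proof}

The next lemma is a version of a result of Aerts and Daubechies~\cite{ad}.

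\begin{lemma}\label{lem:product}
There is a unitary $W\colon H_A\ot H_B\to H_{A\ot B}$ such that $W(\xi\ot\eta)$ spans $x\ot y$ whenever $\xi$ spans $x$ and $\eta$ spans $y$.
\end{lemma}
\begin{proof}
Fix a unit vector $\xi_0$ spanning an atom $x_0$, and an orthonormal basis $(\eta_j)$ of $H_B$ spanning atoms $y_j$. Put $J=U_{x_0\ot1}$ and $J_j=U_{1\ot y_j}$, with phases chosen so that $J_j\xi_0=J\eta_j$. The ranges $1\ot y_j$ are orthogonal and have join $1$, so $W(\xi\ot\eta_j)=J_j\xi$ defines a unitary. It satisfies $W(\xi_0\ot\eta)=J\eta$. If $\xi$ spans $x$, it maps $\xi\ot H_B$ onto $\bigvee_j(x\ot y_j)=x\ot1$.

Let $P_y$ project onto $1\ot y$. By Lemma~\ref{lem:tensor}, $W^\dag P_yW$ commutes with $p\ot1$ for every rank-one projection $p$ on $H_A$. So it is $1\ot P$ for a projection $P$. Then $J$ maps the range of $P$ onto $(x_0\ot1)\wedge(1\ot y)=x_0\ot y$, so this range is $y$. Hence $W(\xi\ot\eta)$ lies in $(x\ot1)\wedge(1\ot y)=x\ot y$.
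\end{proof}

\begin{proposition}\label{prop:pureequivalence}
The assignments $A\mapsto H_A$ and $f\mapsto U_f$ define an equivalence $F$ from the pure subcategory of $\cat{C}$ to that of $\Chan_\KK$.
\end{proposition}
\begin{proof}
They define a functor by Lemma~\ref{lem:linear}, which is faithful by (b). Suppose two isometries out of a finite tensor product agree on the rays of product vectors. They differ by the same phase on nonorthogonal product vectors, and any two nonzero product vectors are nonorthogonal to a third. So they differ by a single phase. The naturality and coherence diagrams for the unitaries $W$ commute on product rays, and hence up to phase. As $H_I$ is one-dimensional, $F$ is strong symmetric monoidal. From now on we suppress $W$.

To show that $F$ is full, we first realize reflections. Let $P\ne0,1$ be a projection on $H_A$, with range $k$, and take $v$ as in~\eqref{eq:cswap}. Writing $\Sigma$ for the swap operator, there are unit vectors $\varepsilon,\varepsilon'$ with
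\[
U_v(\xi\ot\zeta)=\varepsilon\ot P\xi\ot\zeta+\varepsilon'\ot(1-P)\xi\ot\Sigma\zeta.
\]
Let $z_+$ and $z_-$ be pure states of $A\ot A$ spanned by a symmetric and an antisymmetric vector. Then $v(1\ot z_\pm)\le1\ot z_\pm$, so $v(1\ot z_\pm)=v_\pm\ot z_\pm$ for pure morphisms $v_\pm$ with
\[
U_{v_\pm}\xi=\varepsilon\ot P\xi\pm\varepsilon'\ot(1-P)\xi.
\]
These two isometries have the same range. So $v_-=v_+u$ for a pure $u$, and $U_u=2P-1$ up to phase.

Now let $U\colon H_A\to H_B$ be any isometry. Choose orthogonal pure morphisms $i\colon A\to C$ and $j\colon B\to C$. Let $u$ realize the reflection in the closed subspace $\{U_i\xi+U_jU\xi\mid\xi\in H_A\}$. This reflection sends $U_i\xi$ to $U_jU\xi$. Hence $ui=jf$ for a pure $f$, and $U_f=U$ up to phase.

Finally, every nonzero closed subspace of any $H_A$ lies in the essential image of $F$. Taking $A=Q^{\ot n}$ covers all finite dimensions. For general $H$, the directed diagram of its nonzero finite-dimensional subspaces lifts along the full and faithful functor $F$, and has a colimit $A$. The image under $F$ of the colimiting cocone induces an isometry $H\to H_A$. So $F$ is essentially surjective.
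\end{proof}

\begin{theorem}\label{thm:main}
A symmetric monoidal category is equivalent to $\Chan_\CC$ if and only if it is a channel category.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:model}. For the other, extend $F$ to all of $\cat{C}$ by
\[
F(f)=(\top\ot1)F(v),\qquad\text{where $v$ is a pure dilation of $f$.}
\]
By Lemma~\ref{lem:pure}(3), such a $v$ exists and equals $(h\ot1)v_0$ with $v_0$ a fixed universal dilation and $h$ pure. Since $\top F(h)=\top$, the choice of $v$ does not matter. If $v$ and $w$ are pure dilations of $f$ and $g$, then $(1\ot w)v$ is one of $gf$ when that is defined, and $v\ot w$ is one of $f\ot g$ up to a symmetry. So $F\colon\cat{C}\to\Chan_\KK$ is a strong symmetric monoidal functor.

By Proposition~\ref{prop:pureequivalence}, it is essentially surjective, and it is full because every channel has a pure dilation. Suppose that $F(f)=F(g)$, with pure dilations $v$ and $w$. Both $F(v)$ and $F(w)$ factor through one minimal Kraus isometry as in~\eqref{eq:minimal}. Lifting these factorizations gives pure morphisms $t,h,h'$ with $v=(h\ot1)t$ and $w=(h'\ot1)t$. Hence $f=(\top\ot1)t=g$.

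Thus $\cat{C}$ is equivalent to $\Chan_\KK$. Since $\Chan_\RR$ violates (b), we have $\KK=\CC$.
\end{proof}

\begin{proposition}\label{prop:independent}
For each of the axioms (a)--(e), some symmetric monoidal category with terminal unit violates it and satisfies the other four.
\end{proposition}
\begin{proof}
For (a) take the terminal category, for (b) take $\Chan_\RR$, and for (d) take the finite-dimensional part of $\Chan_\CC$.

For (c), take the objects of $\Chan_\CC$. Morphisms are pairs $(f,f')$ of parallel channels such that $nf-f'$ and $nf'-f$ are completely positive for some $n$. They compose and tensor componentwise. If $f$ is pure, then every completely positive map it dominates is a multiple of it, so $f'=f$ and the pair is pure. If $f$ is not pure, write $f=f_0+f_1$ with each $f_i-\frac14f$ completely positive and $f_0$ not a multiple of $f$. For orthogonal pure qubit states $q_0,q_1$, the pair
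\[
\bigl(q_0\ot f_0+q_1\ot f_1,\ \tfrac12(q_0+q_1)\ot f'\bigr)
\]
is then a dilation showing that $(f,f')$ is not pure. So the pure subcategory is that of $\Chan_\CC$, and (a), (b) and (d) hold. Applying~\eqref{eq:cases} componentwise shows that orthogonality is unchanged, so (e) holds. A pair of distinct faithful qubit states has no pure dilation. So (c) fails, by the proof of Lemma~\ref{lem:pure}(3).

For (e), take sets as objects, thought of as sets of wires, with disjoint union as tensor product. A morphism $S\to T$ is a function $T\to S\sqcup\{0,1\}$ that hits each element of $S$ at most once, and composition is substitution. Keeping the unused wires gives a universal dilation. So a pure morphism is an injection $S\to T$ together with a bit for each element outside its image. Directed colimits of these are computed as unions of sets. All states are pure product states, and they separate morphisms. Thus (a)--(d) hold. A singleton has exactly two states, so (e) fails by Theorem~\ref{thm:main}.
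\end{proof}

\section{Quantum operations}\label{sec:operations}

By~\cite[Theorem~13]{ch}, the category $\CP(\cat{Hilb})$ consists of all complex Hilbert spaces, with normal completely positive maps $\Bd(K)\to\Bd(H)$ as morphisms $H\to K$. We call these \emph{operations}. The unit is no longer terminal, so discarding has to be specified, as it is in an environment structure. But no auxiliary category is needed.

\begin{definition}
Let $\cat{D}$ be a symmetric monoidal category with a zero object that is preserved by tensoring. A \emph{postselection structure} is a family of morphisms $\top_A\colon A\to I$, with $\top_I=1$ and $\top_{A\ot B}=\top_A\ot\top_B$, that has the following properties. Call $f$ \emph{causal} when $\top f=\top$.
\begin{enumerate}
\item[(f)] The nonzero objects and causal morphisms form a monoidal subcategory $\cat{C}$ that is a channel category. Its pure states separate the morphisms of $\cat{D}$.
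\item[(g)] Let $k$ be pure in $\cat{C}$ with complement $l$. Then $l$ has a cokernel $k^\flat$ in $\cat{D}$ with $k^\flat k=1$. Every $f$ in $\cat{D}$ with $fk=k$ and $fl=l$ is causal.
\item[(h)] Call the composites $k^\flat g$, with $g$ in $\cat{C}$, \emph{postselected}. Nonzero scalars $I\to I$ are invertible, and every morphism between nonzero objects becomes postselected when multiplied by a suitable nonzero postselected scalar.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:operations}
A symmetric monoidal category is equivalent to $\CP(\cat{Hilb})$ if and only if it admits a postselection structure.
\end{theorem}
\begin{proof}
In $\CP(\cat{Hilb})$ let $\top$ be the trace, so that $\cat{C}=\Chan_\CC$ and (f) holds. An operation that annihilates $l$ has Kraus operators that vanish on the range of $l$. So compression to the range of $k$ serves as $k^\flat$. If $f$ fixes $k$ and $l$, its Kraus operators are $\lambda_iP+\mu_i(1-P)$, where $P$ projects onto $k$ and $\sum|\lambda_i|^2=\sum|\mu_i|^2=1$. So $f$ is causal. The postselected operations are those with $\varphi(1)\le1$, since such a $\varphi$ is a compression of the channel $H\to K\oplus\CC$ given by $b\mapsto\varphi(b_{11})+b_{22}(1-\varphi(1))$. This gives (h).

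Conversely, let $\cat{D}$ have a postselection structure. By Theorem~\ref{thm:main} we may identify morphisms of $\cat{C}$ with channels, and its states with density operators. Take $Q$ two-dimensional, put $t=q_0^\flat$, and for $p\in[0,1]$ define
\[
[p]=pq_0+(1-p)q_1,\qquad\theta(p)=t\,[p]\in\cat{D}(I,I).
\]
Then $\theta(0)=0$ and $\theta(1)=1$. Say that $f$ in $\cat{D}$ \emph{realizes} a subunital operation $\varphi$ when $f\rho=\theta(p)\cdot\tau$ for all states $\rho,\tau$ of $\cat{C}$ such that $\varphi$ sends $\rho$ to $p\tau$. By (f) there is at most one such $f$.

By (g), $k^\flat$ is the only morphism with $k^\flat k=1$ and $k^\flat l=0$. We claim that it realizes compression. Suppose that $U_k^\dag\rho U_k=p\tau$, and let $m$ be the channel that acts on density operators by
\[
\gamma\mapsto U_k^\dag\gamma U_k\ot q_0+\mathrm{tr}(U_l^\dag\gamma U_l)\,\tau\ot q_1.
\]
Then $(1\ot t)m=k^\flat$ by uniqueness, and $m\rho=\tau\ot[p]$. So $k^\flat\rho=\theta(p)\cdot\tau$, as claimed. It follows that every subunital $\varphi$ has a realization $\Gamma(\varphi)$, and that these are exactly the postselected morphisms. Uniqueness also gives $(k\ot1)^\flat=k^\flat\ot1$, so $\Gamma(\varphi\ot1)=\Gamma(\varphi)\ot1$, and symmetrically.

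Thus $1\ot t$ sends each pure state orthogonal to $q_0\ot q_0$ to a multiple of $q_1$. By (f), $t\ot t$ annihilates the complement of $q_0\ot q_0$, so it is $(q_0\ot q_0)^\flat$. Evaluating at $[p]\ot[p']$ gives $\theta(p)\theta(p')=\theta(pp')$. Hence $\Gamma$ preserves composition.

Let $z$ be the pure state spanned by $(1,1)$, so that $z^\flat q_0=z^\flat q_1=\theta(\frac12)$. If this were zero, the cokernel property would give $z^\flat=(z^\flat q_0)t=0$, contradicting $z^\flat z=1$. So $\theta(\frac12)$ is invertible. Then so is $\theta(p)$ for each $p>0$, because $pp'=2^{-n}$ for some $p'\le1$ and $n$. Extend $\Gamma$, and with it $\theta$, to all operations by $\Gamma(\varphi)=\theta(p)^{-1}\cdot\Gamma(p\varphi)$ for small $p>0$. Sending zero to zero, we get an essentially surjective strong symmetric monoidal functor $\CP(\cat{Hilb})\to\cat{D}$. It is full by (h).

It remains to prove faithfulness. Suppose $\theta(r)=1$ for some $r>0$, and let $\varphi$ be conjugation by $\mathrm{diag}(1,\sqrt r)$. Then $\Gamma(\varphi)$ fixes $q_0$ and $q_1$, so it is a channel by (g). It sends $z$ to a multiple of the pure state spanned by $(1,\sqrt r)$, and discarding shows that the multiple is $1$. But a channel fixing $q_0$ and $q_1$ preserves diagonal entries, so $r=1$. Hence $\theta$ is injective on $[0,\infty)$. Now $\theta(p)\cdot\tau=\theta(p')\cdot\tau'$ implies $p=p'$ by discarding, and then $p\tau=p'\tau'$. So $\Gamma(\varphi)$ determines $\varphi$ on all states.
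\end{proof}

\section{Von Neumann algebras}

Let $\cat{vN}$ be the category of nonzero von Neumann algebras, with normal unital completely positive maps $N\to M$ as morphisms $M\to N$, and with the spatial tensor product. It contains classical systems as well as factors of types II and III. We reach these as quotients by symmetries, in the spirit of Chiribella's description of subsystems~\cite{agents}.

\begin{definition}
In a symmetric monoidal category with terminal unit, an object is \emph{elementary} when its identity is pure and it has a pure state. A \emph{quotient} of $A$ by a set $G$ of automorphisms is a morphism $q\colon A\to Z$ that is universal with $qg=q$ for all $g\in G$.
\end{definition}

\begin{lemma}\label{lem:vn}
The elementary objects of $\cat{vN}$ are the type I factors. For a von Neumann algebra $M\subseteq\Bd(H)$, every normal unital completely positive map $M\to\Bd(K)$ extends to one on $\Bd(H)$, and $M$ is spanned by the ranges of such maps $\Bd(\CC^2)\to M$.
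\end{lemma}
\begin{proof}
A dilation $\varphi\colon N\mathbin{\bar\ot}M\to M$ of the identity has $1\ot M$ in its multiplicative domain. So $\varphi(n\ot m)=\varphi(n\ot1)m$ with $\varphi(n\ot1)$ central. Conversely, a central projection other than $0$ and $1$ gives a nontrivial dilation with $N=\CC^2$. So the identity is pure exactly for factors.

A decomposition $\omega=\frac12(\omega_0+\omega_1)$ likewise gives a dilation with $N=\CC^2$. Hence a pure state is an extreme normal state, and its support is a minimal projection. Conversely, let $p$ be the support of a vector state on $\Bd(H)$. A dilation of that state is supported under $1\ot p$, so it is a product. This proves the first claim.

By Stinespring's theorem and the structure of normal representations~\cite[IV.5.5]{takesaki}, a map $M\to\Bd(K)$ as stated has the form $m\mapsto V^\dag(1\ot m)V$ with $V\colon K\to X\ot H$ an isometry. This formula extends it. For the last claim use $b\mapsto b_{11}c+b_{22}(1-c)$ with $0\le c\le1$ in $M$.
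\end{proof}

\begin{theorem}\label{thm:vn}
A symmetric monoidal category $\cat{D}$ with terminal unit is equivalent to $\cat{vN}$ if and only if:
\begin{enumerate}
\item[(i)] the elementary objects form a full monoidal subcategory that is a channel category;
\item[(ii)] all quotients of elementary objects exist and are preserved by tensoring, and every object is such a quotient;
\item[(iii)] if $q\colon A\to Z$ is such a quotient, then every morphism from an elementary object to $Z$ factors through $q$;
\item[(iv)] the morphisms from any given object to elementary objects are jointly monic.
\end{enumerate}
\end{theorem}
\begin{proof}
Automorphisms in $\Chan_\CC$ are pure, hence given by unitaries. In $\cat{vN}$, the quotient of $\Bd(H)$ by a set $G$ of unitaries is the commutant $G'$, and every von Neumann algebra arises in this way. Tensoring preserves these quotients by the commutation theorem $(M\mathbin{\bar\ot}N)'=M'\mathbin{\bar\ot}N'$~\cite[IV.5.9]{takesaki}. This gives (ii), and Lemma~\ref{lem:vn} gives the other conditions.

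Conversely, assume (i)--(iv). By Theorem~\ref{thm:main}, identify morphisms between elementary objects with channels. Call a quotient $q\colon A\to Z$ of an elementary object by a set $G$ a \emph{presentation}, and assign to it the algebra $M=G'\subseteq\Bd(H_A)$. For elementary $B$, the channels $A\to B$ that factor through $q$ are those that map $\Bd(H_B)$ into $M$. So by (iv) and Lemma~\ref{lem:vn}, channels $c,d\colon B\to A$ satisfy
\begin{equation}\label{eq:restrict}
qc=qd\quad\Longleftrightarrow\quad c|_M=d|_M.
\end{equation}

Take two presentations and $f\colon Z_1\to Z_2$. By (iii), $fq_1=q_2c$ for a channel $c\colon A_1\to A_2$, which we call a lift. By~\eqref{eq:restrict}, the map $\Psi(f)=c|_{M_2}$ does not depend on the lift, and it determines $f$ because $q_1$ is epic. A channel $c$ is a lift exactly when $q_2cg=q_2c$ for all $g\in G_1$. By~\eqref{eq:restrict} again, this means that $c(M_2)\subseteq M_1$. With the extension property in Lemma~\ref{lem:vn}, it follows that $\Psi\colon\cat{D}(Z_1,Z_2)\to\cat{vN}(M_1,M_2)$ is a bijection.

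By (ii), $q_1\ot q_2$ is a quotient by $(G_1\ot1)\cup(1\ot G_2)$. Its algebra is $M_1\mathbin{\bar\ot}M_2$ by the commutation theorem. So presentations, with the morphisms of $\cat{D}$ between their codomains, form a symmetric monoidal category equivalent to $\cat{D}$. Lifts compose and tensor, and coherence isomorphisms lift to coherence isomorphisms. Hence $\Psi$ is a full and faithful strong symmetric monoidal functor from this category to $\cat{vN}$. It is essentially surjective because all quotients of elementary objects exist.
\end{proof}

\end{document}
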